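# Dark–bright solitons as domain walls between rogue waves in a vector nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$th-order semi-rational solutions of the vector nonlinear Schrödinger equation are described uniformly in all their parameters. Between its solitons, such a solution is exponentially close to a rational rogue wave of the scalar equation. These rogue waves are the vertices of a tree, each soliton is a step along an edge, and every finite walk occurs. Consequently, rogue waves of any orders can be placed at prescribed distant points. We also construct $N$th-order solutions with at least $N(N+1)/2+N/2-O(1)$ separate Peregrine breathers, which exceeds the count $N(N+1)/2$ for the rational patterns on the same background.

## 1. Introduction

Rogue waves are commonly modelled by solutions of the focusing nonlinear Schrödinger equation (NLSE) that grow out of a plane wave and return to it. The simplest is the Peregrine breather [1].

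Rational solutions of higher order were constructed by Akhmediev *et al.* [2], Guo *et al.* [3] and Ohta and Yang [4], among others. Yang and Yang [5] showed that, for suitable large parameters, the solution of order $N$ splits into $N(N+1)/2$ Peregrine breathers at the roots of an Adler–Moser polynomial [6]. Multiple roots were treated in [7].

We study the vector equation (VNLSE)
$$i\mathbf u_t+\mathbf u_{xx}+2|\mathbf u|^2\mathbf u=0,\qquad \mathbf u=(u_1,\mathbf u_\perp)\in\mathbb C\times\mathbb C^{n-1},\quad n\ge2, \tag{1}$$
on a plane wave whose components share one wavenumber. The symmetries of (1) reduce this background to $e^{2it}\mathbf e_1$. For $n=2$, solutions combining a rogue wave with a dark–bright soliton appear in [8, 9]. Mu, Qin and Grimshaw [10] constructed such semi-rational solutions for every order $N$. They illustrated the coexistence of rogue waves and solitons by plots for $N\le3$.

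Later, Weng *et al.* [11] analysed semi-rational solutions of multi-component Hirota equations. The pattern theory has been extended to vector equations with distinct wavenumbers [12], where two patterns can coexist [13], but it concerns rational solutions. To our knowledge, it has not been determined which rogue waves a multi-soliton background can carry. We answer this question for all $n$ and $N$:

1. The rogue waves between the solitons of any solution form a walk in a tree (Theorem 1).
2. Every walk is realised within the family of [10], with solitons at prescribed distant positions (Theorem 2).
3. The number of Peregrine breathers can exceed $N(N+1)/2$ by $N/2-O(1)$ (Theorem 3).

Section 2 rewrites the Darboux-dressing transformation in a form suited to uniform estimates. Section 3 gives the tree and the exact domain walls. Theorems 1 and 2 are proved in section 4, and the resulting wave patterns are described in section 5. Section 6 counts the breathers, and section 7 concludes.

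## 2. Darboux-dressing transformation at the branch point

Equation (1) has the Lax pair
$$\Psi_x=(i\lambda\sigma+Q)\Psi,\qquad \Psi_t=[2i\lambda^2\sigma+2\lambda Q+i\sigma(Q^2-Q_x)]\Psi, \tag{2}$$
where $\sigma=\mathrm{diag}(1,-I_n)$ and $Q=\begin{pmatrix}0&-\mathbf u^\dagger\\ \mathbf u&0\end{pmatrix}$. Matrix indices run from $0$ to $n$.

Put $\lambda=ih$ and $\zeta=(h-1)/(h+1)$. If $\psi=(r,\mathbf s)\neq0$ solves (2) at $\lambda=i$, then
$$I-P+\zeta P,\qquad P=\psi\psi^\dagger/|\psi|^2, \tag{3}$$
is a Darboux matrix, and the new potential is $\mathbf u+4\bar r\,\mathbf s/|\psi|^2$ [9, 10]. For the plane wave, a fundamental solution at $p=(x,t)$ is
$$\Psi(p)=G\,e^{(x+2iht)\kappa}\oplus e^{hx+2ih^2t}I_{n-1}, \tag{4}$$
$$G=\mathrm{diag}(e^{-it},e^{it}),\qquad \kappa=\begin{pmatrix}-h&-1\\1&h\end{pmatrix},\qquad \kappa^2=h^2-1=\frac{4\zeta}{(1-\zeta)^2}.$$

We encode iterated dressings by subspaces, as is standard for loop groups [14]. Let $\mathcal O=\mathbb C[[\zeta]]$ and $\mathcal P^d=\mathbb C((\zeta))^d/\mathcal O^d$. We identify $\mathcal P^d$ with the vector polynomials in $\zeta^{-1}$ without constant term, and give it the $\ell^2$ inner product of the coefficients. A *module* is a finite-dimensional subspace of $\mathcal P^d$ invariant under multiplication by $\zeta$.

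For a module $M\subset\mathcal P^{n+1}$, let $\{f_j\}$ be an orthonormal basis of $M(p)=\Psi(p)M$. Define
$$\Sigma=\sum_jf_j(1)f_j(1)^\dagger,\qquad \mathbf u_M=e^{2it}\mathbf e_1+4(\Sigma_{10},\dots,\Sigma_{n0})^T,\qquad \mathcal N_M=\sum_{l\ge2}\Sigma_{ll}. \tag{5}$$
The matrix $\Sigma$ is a linear function of the orthogonal projector onto $M(p)$. We call $N=\dim M$ the *order* of $\mathbf u_M$.

**Proposition 1.** The function $\mathbf u_M$ is a smooth solution of (1), and $\Sigma$ is a sum of $N$ orthogonal projectors of rank one. Moreover, $|\mathbf u_M|\le2N+1$ and $4\partial_x\mathcal N_M=|\mathbf u_\perp|^2$.

**Proof.** Choose modules $0=M_0\subset\dots\subset M_N=M$ with $\dim M_j=j$, and elements $m_j\in M_j\setminus M_{j-1}$. Starting from $D_0=I$, we construct products $D_j$ of $j$ factors (3) such that
$$D_j\Psi\,(M_j+\mathcal O^{n+1})=\mathcal O^{n+1}.$$
Given $D_{j-1}$, the vector $D_{j-1}\Psi\zeta m_j$ is regular at $\zeta=0$, because $\zeta m_j\in M_{j-1}+\mathcal O^{n+1}$. Its value $\psi_j$ there solves the dressed Lax pair at $\lambda=i$. It never vanishes, because $m_j\notin M_{j-1}$. Dressing by $\psi_j$, with projector $P_j$, gives $D_j$.

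The function $f_j=D_{j-1}^{-1}\zeta^{-1}\psi_j/|\psi_j|$ contains only negative powers of $\zeta$ and lies in $M_j(p)$. The matrix $D_{j-1}$ is unitary on $|\zeta|=1$, and it maps $f_1,\dots,f_{j-1}$ to polynomials in $\zeta$. Hence the $f_j$ are orthonormal. Since $D_j(1)=I$, we have $\Sigma=\sum P_j$. Thus $\mathbf u_M$ is the dressed potential, and each step changes it by at most $2$.

Finally, $D_N=I-2i\Sigma/\lambda+O(\lambda^{-2})$. Insert $D_N\Psi$ into the first equation of (2). For $l\geq2$, the $(l,l)$ entry at order $\lambda^{-1}$ gives $\partial_x\Sigma_{ll}=u_l\Sigma_{0l}=|u_l|^2/4$. $\square$

The solutions of [10] are exactly those given by the *cyclic* modules $M=\mathcal O\zeta^{-N}Z$ with $n=2$, where $Z=\sum_{k<N}W_k(h-1)^k$ and $W_0\ne0$. Indeed, the choice $m_j=\zeta^{-j}Z$ reproduces their recursion up to scalar factors.

In sections 2–5, the positive constants $C$ and $c$ depend only on $n$ and $N$. A module of dimension at most $N$ lies in the space $\mathcal H_1\oplus\mathcal H_2$ of elements with pole order at most $N$. Here $\mathcal H_1\subset\mathcal P^2$ holds the first two entries and $\mathcal H_2\subset\mathcal P^{n-1}$ the others. Put $g_s=I\oplus e^sI$. Since $\zeta^N=0$ on this space, (4) gives
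$$\Psi(p)\Psi(p_0)^{-1}=U g_{x-x_0},\qquad U=U_1\oplus U_2,\qquad \|U^{\pm1}\|\le C(1+|p-p_0|)^{2N}. \tag{6}$$

We measure the distance between subspaces by the norm of the difference of their orthogonal projectors. The map $U$ enlarges this distance by at most the factor $\|U\|\|U^{-1}\|$. So for two modules of dimension $N$ we have, at the point $p$,
$$|\mathbf u_M-\mathbf u_{M'}|+|\mathcal N_M-\mathcal N_{M'}|\le C(1+|p-p_0|)^{4N}\operatorname{dist}\big(g_{x-x_0}M(p_0),\,g_{x-x_0}M'(p_0)\big). \tag{7}$$

## 3. Exact rational and domain-wall solutions

Suppose $M=A\oplus B$ with $A\subset\mathcal P^2$ and $B\subset\mathcal P^{n-1}$. Then $\mathcal N_M=\dim B$ and $\mathbf u_M=q_A\mathbf e_1$, where $q_A$ solves the scalar NLSE and $e^{-2it}q_A$ is rational. Let $\mathcal T$ be the graph whose vertices are the functions $q_A$, with an edge from $q_A$ to $q_{A'}$ whenever $A'\subset A$ has codimension one.

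The map $f\mapsto f(\kappa)(1,1)^T$ identifies $\mathbb C((\kappa))$ with $\mathbb C((\zeta))^2$, and $\mathbb C[[\kappa]]$ with $\mathcal O^2$. For an odd power series $V(\kappa)$, let $q_{m,V}$ be the solution given by the cyclic module $\mathcal O\kappa^{-2m}e^{V}$. This is the rational rogue wave of order $m$ of [3].

For $m=1$ and $V=0$, the dressing vector is $G(1-2v,1+2v)^T$ with $v=x+2it$. This gives the Peregrine breather
$$q_{1,0}=e^{2it}\mathsf P(x+2it),\qquad \mathsf P(v)=\frac{4(1+2i\operatorname{Im}v)}{1+4|v|^2}-1 .$$

**Proposition 2.** The graph $\mathcal T$ is a tree, and its vertices are the functions $\pm q_{m,V}$. The path from $q_{m,V}$ to $e^{2it}$ is $q_{m,V},q_{m-1,V},\dots,q_{0,V}$. The map $q\mapsto-q$ is an automorphism, and the vertices $\pm e^{2it}$ are adjacent.

**Remark.** It follows that every edge other than the one joining $\pm e^{2it}$ changes the order of the rogue wave by exactly one.

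**Proof.** Attach to $A$ the lattice $\Lambda=A+\mathcal O^2$. Its $2\times2$ dressing matrix $D$ is the only Laurent polynomial that is unitary on $|\zeta|=1$ and satisfies $D(1)=I$ and $D\Psi\Lambda=\mathcal O^2$. Indeed, the quotient of two such matrices is polynomial in both $\zeta$ and $\zeta^{-1}$. Since $q_A=e^{2it}+4\,\partial_\zeta D_{10}(1)$, multiplying $\Lambda$ by a power of $\zeta$ does not change $q_A$.

The matrix $Y=\frac12(1-\zeta)\kappa$ is linear in $\zeta$ and unitary on the circle, with
$$Y(1)=\mathrm{diag}(-1,1),\qquad Y(1)\,\partial_\zeta Y=\tfrac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
The dressing matrix of $\kappa^{-1}\Lambda$ is therefore $Y(1)DGYG^{-1}$, and its potential is $-q_A$.

Now suppose that $D$ and $\tilde D$ give the same potential. At $t=0$, the matrix $E=\tilde D^{-1}D$ satisfies $E(x)=e^{x\kappa}E(0)e^{-x\kappa}$. For fixed $0<\zeta<1$ it is bounded in $x$, while $\kappa$ has distinct real eigenvalues. So $E(0)$ commutes with $Y$.

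Put $\zeta=\omega^2$. The vector $(\omega-1,\omega+1)^T$ is an eigenvector of $Y$ with eigenvalue $\omega$, and hence is an eigenvector of $E(0)$. Its eigenvalue under $E(0)$ is a Laurent polynomial in $\omega$ that has no zeros in $\mathbb C\setminus\{0\}$ and equals $1$ at $\omega=\pm1$. It is thus an even power of $\omega$, and $E(0)$ is a power of $\zeta$.

Consequently $\mathcal T$ is the graph of lattices in $\mathbb C((\zeta))^2$ modulo scalars. This graph is a tree, the Bruhat–Tits tree, and nested lattices with a cyclic quotient of dimension $m$ are at distance $m$ in it [15, Ch. II, §1.1].

Finally, multiply any lattice by a power of $\kappa$ so that its least odd $\kappa$-valuation is $1$ and its least even valuation is $-2m\le0$. It then contains $\mathbb C[[\kappa]]$. An element of valuation $-2m$ equals $\kappa^{-2m}e^V$ times a unit of $\mathcal O=\mathbb C[[\kappa^2]]$, with $V$ odd. So the lattice is $\mathcal O\kappa^{-2m}e^V+\mathbb C[[\kappa]]$. The module $\mathbb C\kappa^{-1}$ gives the edge between $\pm e^{2it}$. $\square$

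Each edge carries exact solutions of (1). Let $A'\subset A\subset\mathcal P^2$ and $B'\subset B\subset\mathcal P^{n-1}$ be pairs of modules of codimension one. Take unit vectors $a\in A\ominus A'$ and $b\in B\ominus B'$, and $\xi\in\mathbb R$. Then
$$M=A'\oplus B'\oplus\mathbb C(a+e^{-\xi}b) \tag{8}$$
is a module.

Let $a^\perp$ and $b^\perp$ be the components of $\Psi a$ and $\Psi b$ orthogonal to $A'(p)$ and $B'(p)$. By the proof of Proposition 1, the vectors $(r,s)^T=a^\perp(1)/\|a^\perp\|$ and $\mathbf b=b^\perp(1)/\|b^\perp\|$ have length one. With $\chi=\log(\|b^\perp\|/\|a^\perp\|)-\xi$, formula (5) gives
$$u_1=\frac{q_A+e^{2\chi}q_{A'}}{1+e^{2\chi}},\qquad \mathbf u_\perp=2\bar r\,\mathbf b\operatorname{sech}\chi,\qquad \mathcal N=\dim B'+\frac{e^{2\chi}}{1+e^{2\chi}}. \tag{9}$$
By (6),
$$|\chi-(x-\xi)|\le C+4N\log(1+|p|). \tag{10}$$

We call (9) a *wall* from $q_A$ on the left to $q_{A'}$ on the right. Take $A'=B'=0$. The edge joining $\pm e^{2it}$ then gives the usual dark–bright soliton $(e^{2it}\tanh\chi,\sqrt2e^{3it}\operatorname{sech}\chi)$. An edge from a Peregrine breather to $e^{2it}$ gives the solution of [9].

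## 4. Derivation of the structure of $N$th-order solutions

We first show that every solution is assembled from the pieces of section 3.

**Theorem 1.** Every solution $\mathbf u=\mathbf u_M$ of order $N$ has *tracks* $X_1(t)\le\dots\le X_N(t)$ with the following properties. Each track is identically $+\infty$, identically $-\infty$, or finite with
$$|X_j(t)-X_j(t')|\le C\log(2+|t-t'|).$$
Put $X_0=-\infty$ and $X_{N+1}=+\infty$. For every $p_0$ and every $L\ge C$ there is a walk $q_0,q_1,\dots,q_N=e^{2it}$ in $\mathcal T$ such that the following hold in the disc $|p-p_0|\le e^{cL}$.

(a) In the $k$th *gap*, $X_k(t)+L\le x\le X_{k+1}(t)-L$,
$$|\mathbf u-q_k\mathbf e_1|+|\mathcal N-k|\le e^{-cL}.$$

(b) Where $|x-X_k(t)|\le L$ and all other tracks are at distance at least $4L$ from $x$, the solution is within $e^{-cL}$ of a fixed wall from $q_{k-1}$ to $q_k$.

**Remark.** No genericity is assumed, and the tracks need not be separated. By Proposition 1, the integral of $|\mathbf u_\perp|^2$ from gap $k$ to gap $k+l$ is $4l+O(e^{-cL})$. So each track carries the bright mass of one soliton. Also $|\mathbf u|\le2(N-k)+1+e^{-cL}$ in gap $k$.

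**Proof.** Let $\Pi_1,\Pi_2$ project onto $\mathcal H_1,\mathcal H_2$. Diagonalising the form $\|\Pi_2f\|^2$ on $M(p)$ gives an orthonormal basis
$$f_j=a_j\cos\theta_j+b_j\sin\theta_j,\qquad \pi/2\ge\theta_1\ge\dots\ge\theta_N\ge0, \tag{11}$$
where $(a_j)$ is orthonormal in $\mathcal H_1$ and $(b_j)$ is orthonormal in $\mathcal H_2$. Put $\gamma_j=\log\tan\theta_j$. The min–max principle gives
$$e^{\gamma_j(p)}=\max_{E\subset M(p),\ \dim E=j}\ \ \min_{0\ne f\in E}\ \frac{\|\Pi_2f\|}{\|\Pi_1f\|}. \tag{12}$$
By (6), either $\gamma_j\equiv\pm\infty$, or $\gamma_j$ is finite and continuous with
$$|\gamma_j(p)-\gamma_j(p')-(x-x')|\le C\log(2+|p-p'|)\quad\text{for all }p,p'. \tag{13}$$
In the first case put $X_j=\mp\infty$. In the second, let $X_j(t)$ be the least zero of $\gamma_j(\cdot,t)$. The tracks are ordered because the $\gamma_j$ are. Applying (13) to two points of a track gives the logarithmic bound.

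Now take (11) at $p_0$. Put $\xi_j=-\gamma_j(p_0)$, $\xi_0=-\infty$, $\xi_{N+1}=+\infty$ and $s=x-x_0$. For $c$ small and $L$ large, two applications of (13) show that each finite track satisfies, in the disc,
$$|(s-\xi_j)-(x-X_j(t))|\le\tfrac14\max(L,|x-X_j(t)|). \tag{14}$$

The vector $g_sf_j$ is proportional to $a_j+e^{s-\xi_j}b_j$, read as $b_j$ if $\xi_j=-\infty$. Define
$$A_k=\operatorname{span}(a_{k+1},\dots,a_N),\qquad B_k=\operatorname{span}(b_1,\dots,b_k).$$
Then
$$\operatorname{dist}(g_sM(p_0),A_k\oplus B_k)\le Ce^{-L/2}\quad\text{if}\quad \xi_k+L/2\le s\le\xi_{k+1}-L/2. \tag{15}$$
Let $S$ be the set of $k$ for which such a real $s$ exists. Since $g_sM(p_0)$ is invariant under $\zeta$, (15) implies, in the Hilbert–Schmidt norm,
$$F_S:=\sum_{k\in S}\Big(\|(I-\Pi_{A_k})\zeta\Pi_{A_k}\|^2+\|(I-\Pi_{B_k})\zeta\Pi_{B_k}\|^2\Big)\le Ce^{-L}.$$

The function $F_S$ is a polynomial on the compact real algebraic set of pairs of orthonormal $N$-frames, and its zero set is nonempty. The Łojasiewicz inequality [16, Cor. 2.6.7] bounds the distance to this zero set by $CF_S^{\alpha}$. There are finitely many sets $S$, so we may take $\alpha\in(0,\frac12]$ depending only on $n$ and $N$.

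We thus obtain frames $(a_j'),(b_j')$ within $Ce^{-\alpha L}$ of $(a_j),(b_j)$ whose spaces $A_k',B_k'$ are modules for all $k\in S$. The nested modules $A_k'$, $k\in S$, extend to a composition series of $\mathcal H_1$. Apply $\Psi(p_0)^{-1}$ to its term of dimension $N-k$, and let $q_k$ be the resulting scalar solution. Then $q_0,\dots,q_N$ is a walk ending at $e^{2it}$.

In case (a), (14) shows that (15) applies. So $g_sM(p_0)$ is within $Ce^{-\alpha L}$ of the module $A_k'\oplus B_k'$, which $g_s$ fixes.

In case (b), (14) gives $|s-\xi_k|\le5L/4$ and $\xi_{k-1}+3L\le s\le\xi_{k+1}-3L$. Hence $k-1,k\in S$, and $g_sM(p_0)$ is within $Ce^{-\alpha L}$ of
$$g_s\big(A_k'\oplus B_{k-1}'\oplus\mathbb C(a_k'+e^{-\xi_k}b_k')\big).$$
The module in brackets has the form (8), and $\Psi(p_0)^{-1}$ preserves that form.

In both cases (7) bounds the error by $Ce^{(4Nc-\alpha)L}$. This is at most $e^{-cL}$ for $c$ small and $L\ge C$. $\square$

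The converse holds already within the two-component family of [10].

**Theorem 2.** Let $q_0,\dots,q_N=e^{2it}$ be any walk in $\mathcal T$. Let $\xi_1<\dots<\xi_N$ have spacings at least $L\ge C$, and put $\xi_0=-\infty$, $\xi_{N+1}=+\infty$. Then there is a cyclic module $M\subset\mathcal P^3$ of dimension $N$ such that
$$|\mathbf u_M-q_k\mathbf e_1|+|\mathcal N_M-k|\le Ce^{-L/8}$$
whenever $\xi_k+L/4\le x\le\xi_{k+1}-L/4$ and $|p|\le e^{L/(32N)}$. Its tracks satisfy $|X_k(t)-\xi_k|\le C\log(2+|\xi_k|+|t|)$. The constant $C$ does not depend on the walk.

**Proof.** Lift the walk, starting from its end, to modules $0=A_N\subset\dots\subset A_0$ with $\dim A_k=N-k$ and $q_{A_k}=q_k$. Choose unit vectors $a_k\in A_{k-1}\ominus A_k$, and put $b_k=\zeta^{-k}\in\mathcal P^1$.

Write $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_N)$. Then $\zeta a=aJ_A$, where $J_A$ is strictly lower triangular and $\|J_A\|\le1$. Likewise $\zeta b=bJ_B$, where $J_B$ has ones on the superdiagonal and zeros elsewhere. If $R_A,R_B$ are the coefficients of $\zeta^{-1}$ in $a,b$, then
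$$a=R_A(\zeta-J_A)^{-1},\qquad b=R_B(\zeta-J_B)^{-1}.$$

We need a quantitative case of Friedland's inverse eigenvalue theorem [17]: for every $N\times N$ matrix $K$ there is a diagonal $\Delta$ with $K+\Delta$ nilpotent and $\|\Delta\|\le C\|K\|$. To see this, consider the map $\Delta\mapsto(\operatorname{tr}(K+\Delta)^l)_{l=1}^N$. For $K=0$ it vanishes only at $0$. By Rouché's theorem for holomorphic maps, it has a zero in the unit ball for all small $K$. Homogeneity gives the claim.

Let $\Gamma=\mathrm{diag}(e^{-\xi_k})$, and apply this to
$$K=\Gamma^{1/2}J_A\Gamma^{-1/2}+\Gamma^{-1/2}J_B\Gamma^{1/2}.$$
By triangularity, $\|K\|\le Ce^{-L/2}$. We obtain a nilpotent matrix
$$J=\Gamma^{-1/2}(K+\Delta)\Gamma^{1/2}=J_A+\Gamma^{-1}J_B\Gamma+\Delta$$
which satisfies
$$J=J_A+O(e^{-L/2}),\qquad \Gamma J\Gamma^{-1}=J_B+O(e^{-L/2}). \tag{16}$$

Let $M$ be the span of the columns $f_k$ of
$$f=\begin{pmatrix}R_A\\R_B\Gamma\end{pmatrix}(\zeta-J)^{-1}=\begin{pmatrix}R_A(\zeta-J)^{-1}\\R_B(\zeta-\Gamma J\Gamma^{-1})^{-1}\Gamma\end{pmatrix}.$$
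Since $\zeta f=fJ$ in $\mathcal P^3$, this is a module. By (16),
$$f_k=\tilde a_k+e^{-\xi_k}\tilde b_k,\qquad \|\tilde a_k-a_k\|+\|\tilde b_k-b_k\|\le Ce^{-L/2}. \tag{17}$$
In particular $\dim M=N$. The matrix $J$ has nonzero superdiagonal entries and zeros above them, so its rank is $N-1$. It therefore has one Jordan block, and $M$ is cyclic.

The intervals $[\xi_{k-1}+L/2,\xi_{k+1}-L/2]$, $1\le k\le N$, cover $\mathbb R$. On the $k$th of them, (17) shows that $g_xM$ is within $Ce^{-L/2}$ of
$$g_x\big(A_k\oplus\operatorname{span}(b_1,\dots,b_{k-1})\oplus\mathbb C(a_k+e^{-\xi_k}b_k)\big).$$
For $|p|\le e^{L/(32N)}$, (7) then puts $\mathbf u_M$ and $\mathcal N_M$ within $Ce^{-3L/8}$ of the wall (9). By (10), $\pm\chi\ge L/8-C$ when $\pm(x-\xi_k)\ge L/4$. This proves the estimate.

Finally, (12) and (17) give $\gamma_k(0)=-\xi_k+O(1)$, and (13) locates the tracks. $\square$

The two theorems give a sharp selection rule. Fix $q,q'\in\mathcal T$. We say that $l$ solitons *separate* $q$ from $q'$ if, for some $N,k$ and all large $L$, there are a solution of order $N$ and two unit discs such that:

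- the discs lie in gaps $k$ and $k+l$, at distance $O(L)$ from the origin;
- $\mathbf u-q\mathbf e_1$ on the first disc, and $\mathbf u-q'\mathbf e_1$ on the second, decay faster than every power of $L$.

**Corollary 1.** Let $d$ be the distance in $\mathcal T$. Then $l$ solitons separate $q$ from $q'$ if and only if $l-d(q,q')$ is even and nonnegative.

**Proof.** The condition says that a walk of length $l$ joins $q$ to $q'$. Given such a walk, continue it to $e^{2it}$ and apply Theorem 2 with $\xi_j=3jL$.

Conversely, Theorem 1 gives modules $A_L\supset A_L'$, of dimensions $N-k$ and $N-k-l$, such that $q_{A_L}-q$ and $q_{A_L'}-q'$ are $O(L^{-\infty})$ on the respective discs.

Write $e^{-2it}q_A=\pi_A/\tau_A$, where $\tau_A>0$ is the Gram determinant of the image under $\Psi$ of an orthonormal basis of $A$. The polynomials $\pi_A,\tau_A$ have bounded degree, and they depend continuously on $A$ in the compact set of modules of a given dimension. Write $e^{-2it}q=\pi_*/\tau_*$ in the same way.

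Then $\pi_{A_L}\tau_*-\pi_*\tau_{A_L}$ is $O(L^{-\infty})$ on a unit disc at distance $O(L)$, so its coefficients tend to zero. The same argument applies to $q'$. A subsequential limit $A\supset A'$ therefore has $q_A=q$, $q_{A'}=q'$ and codimension $l$. A composition series of $A/A'$ gives the walk. $\square$

## 5. Dynamics of rogue waves between the solitons

Define $S_k(z)$ by $e^{z\kappa+V(\kappa)}=\sum S_k\kappa^k$, with $S_k=0$ for $k<0$. The Adler–Moser polynomial
$$\Theta_m(z;V)=\operatorname{Wr}(S_1,S_3,\dots,S_{2m-1})=\det(S_{2j-i})_{i,j=1}^m$$
has degree $d_m=m(m+1)/2$. For $V=\kappa^3$ it is a rescaled Yablonskii–Vorob'ev polynomial, whose roots are simple [18]. So the roots are simple for generic $V$.

The next lemma is the scalar pattern theorem of [5]. We reprove it in our parametrisation.

**Lemma 1.** Let $V_R(\kappa)=V(R\kappa)$ and $x+2it=Rz+v$. As $R\to\infty$, locally uniformly in $v$, the function $(-1)^me^{-2it}q_{m,V_R}$ tends to $1$ if $\Theta_m(z;V)\neq0$, and to $-\mathsf P(v)$ if $z$ is a simple root. Also $(-1)^me^{-2it}q_{m,V}\to1$ as $|p|\to\infty$.

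**Proof.** Apart from the factor $G$, the module at $p$ is spanned by $\kappa^{-2j}E(\kappa)$, $1\le j\le m$, where $E=e^{(x+2iht)\kappa+V_R}$. Since $h=1+O(\kappa^2)$,
$$E(\kappa/R)=e^{(z+v/R)\kappa+V(\kappa)}+O(R^{-2})$$
coefficientwise. In the basis $\kappa^{-i}$, the minor with rows $1,\dots,m$ is thus $R^{d_m}[\Theta_m(z+v/R)+O(R^{-2})]$. The minor with rows $1,\dots,m-1,m+1$ is $R^{d_m-1}[\Theta_m'(z)+O(R^{-1})]$. All other minors are $O(R^{d_m-2})$.

If $\Theta_m(z)\ne0$, the lattice therefore tends to $\kappa^{-m}\mathbb C[[\kappa]]$. At a simple root it tends to $\kappa^{1-m}(\mathbb C\kappa^{-2}e^{v\kappa}+\mathbb C[[\kappa]])$. Each factor $\kappa$ changes the sign of $q$, which gives the two limits. For the last claim take $R=|x+2it|$ and note that $\Theta_m(z;0)\neq0$ on $|z|=1$. $\square$

Theorem 2 now shows that the solitons cut and join patterns of different orders.

**Corollary 2.** Suppose that $\Theta_1,\dots,\Theta_N$ have simple roots for a given $V$, and let $-\infty=\beta_0<\beta_1<\dots<\beta_{N+1}=+\infty$. There are cyclic solutions $\mathbf u^R$ of order $N$ with the following limits, up to phase, as $R\to\infty$. For $\beta_k<\operatorname{Re}z<\beta_{k+1}$, the solution near $x+2it=Rz$ tends to a Peregrine breather if $\Theta_{N-k}(z;V)=0$, and to the plane wave otherwise.

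**Proof.** Apply Theorem 2 with $q_k=q_{N-k,V_R}$ and $\xi_k=R\beta_k$, and then use Lemma 1. $\square$

Walks that return to $e^{2it}$ make the rogue waves independent of one another.

**Corollary 3.** Take any rogue waves $q_{m_j,V_j}$, $1\le j\le K$, and any points $p_j=(x_j,t_j)$ with $x_1<\dots<x_K$. There are cyclic solutions $\mathbf u^R$ of order $m_1+2(m_2+\dots+m_K)$ such that, for each $j$,
$$e^{-2iRt_j}\mathbf u^R(Rp_j+p)\to q_{m_j,V_j}(p)\,\mathbf e_1 ,$$
locally uniformly and exponentially fast in $R$. Near $Rp'$, for any other $p'$ outside finitely many vertical lines, the limit is the plane wave up to phase.

**Proof.** The translation $q\mapsto e^{2it_0}q(p-p_0)$ multiplies lattices by $e^{-(x_0+2iht_0)\kappa}$. It is therefore an automorphism of $\mathcal T$ fixing $e^{2it}$. Translate the $j$th wave to $Rp_j$. Walk from the first wave to $e^{2it}$, then to the second wave and back, and so on. Apply Theorem 2 with $\xi_k=R\beta_k$, choosing the $\beta_k$ so that $Rp_j$ lies in the gap of the $j$th wave. The last claim follows from the last part of Lemma 1. $\square$

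For example, order $2K-1$ suffices for $K$ Peregrine breathers at freely chosen times and distant positions.

## 6. Number of Peregrine breathers

A soliton in Corollary 2 hides part of the pattern of order $N$ and reveals part of the pattern of order $N-1$. We show that it can reveal more breathers than it hides.

**Theorem 3.** There is an absolute constant $C_0$ such that, for every $N$, the data in Corollary 2 can be chosen to give at least
$$\frac{N(N+1)}2+\frac N2-C_0$$
Peregrine breathers.

Let $n_\Omega(\Theta)$ be the number of roots of $\Theta$ in an open half-plane $\Omega$, counted with multiplicity. Put $\mathcal E_l=\operatorname{span}(z,z^3,\dots,z^{2l-1})$. Up to a constant factor, $\Theta_l$ is the Wronskian of the space $e^{V(\partial)}\mathcal E_l$. We shall use the series
$$V_*=\operatorname{artanh}(\kappa/\mu_1)+\operatorname{artanh}(\kappa/\mu_2).$$
Here $e^{V_*}$ is $(\kappa+\mu_1)(\kappa+\mu_2)$ times an invertible even series. Even series in $\partial$ preserve $\mathcal E_l$, so
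$$e^{V_*(\partial)}\mathcal E_l=(\partial+\mu_1)(\partial+\mu_2)\mathcal E_l. \tag{18}$$

**Lemma 2.** For every large $N$ there are $\mu_1,\mu_2\ne0$ with $\mu_1+\mu_2\ne0$, and a half-plane $\Omega$ with $0\in\partial\Omega$, such that
$$n_\Omega(\Theta_{N-1}(\cdot;V_*))=n_\Omega(\Theta_N(\cdot;V_*))+1,$$
and neither polynomial has a nonzero root on $\partial\Omega$.

**Proof.** Let $\nu=N+\frac12$, and let $H_\nu=H_\nu^{(1)}$ be the Hankel function. Constants in this proof are independent of $N$. We use two known facts.

(H1) We have $H_\nu(s)=\mathrm{const}\cdot s^{-\nu}e^{is}\prod_{j=1}^N(s-\nu y_j)$, and each zero $s$ satisfies
$$|s|\le N+1\le|s|-\operatorname{Im}s .$$
These are the disc and parabola bounds of Saff and Varga [19] for the zeros $-2is$ of the diagonal Padé approximant to the exponential. So the $y_j$ lie within $O(1/\nu)$ of the compact set $\mathcal K=\{|y|\le1\le|y|-\operatorname{Im}y\}$. This set meets the closed upper half-plane only at $\pm1$, and it approaches these points nontangentially.

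(H2) Let $\mathcal A_\pm(w)=\operatorname{Ai}(2^{1/3}e^{\mp i\pi/3}w)$. After multiplication by constants, $H_\nu(\pm(\nu+w\nu^{1/3}))$ tends to $\mathcal A_\pm(w)$ [20, §§10.11, 10.19(iii)]. The convergence is locally uniform, since the rescaled Bessel equation tends to $\mathcal A''=-2w\mathcal A$. The zeros of $\mathcal A_\pm$ are simple and lie on the ray $\arg w=\mp2\pi/3$.

Fix two distinct zeros $\alpha_1,\alpha_2$ of $\mathcal A_+$. By (H2), $H_\nu$ has zeros $s_j=\nu+(\alpha_j+o(1))\nu^{1/3}$. We take $\mu_j=-is_j$.

*Step 1: a two-by-two Wronskian.* Compute $\operatorname{Wr}(e^{is_1z},e^{is_2z},\mathcal E_l)$ in two ways. Eliminating the exponentials gives $\Theta_l$ times an exponential, by (18). Eliminating $\mathcal E_l$ uses the operator $(\partial-l/z)\cdots(\partial-1/z)$, which maps $e^{isz}$ to a multiple of $z^{1/2}H_{l+1/2}(sz)$. Hence the nonzero roots of $\Theta_l(\cdot;V_*)$, with multiplicity, are the zeros of
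$$\operatorname{Wr}\big(H_{l+1/2}(s_1z),H_{l+1/2}(s_2z)\big). \tag{19}$$

*Step 2: for $l=N$ and $l=N-1$, all zeros of (19) with $0\le\arg z\le\pi+1/\nu$ lie within $O(\nu^{-2/3})$ of $\pm1$.* We use only $s_j/\nu=1+O(\nu^{-2/3})$ and $s_1\neq s_2$, so it suffices to treat $l=N$. Put
$$\rho(y)=\frac{yH_\nu'(\nu y)}{H_\nu(\nu y)}=-1+iy+\frac1\nu\sum_j\frac y{y-y_j}.$$
Bessel's equation becomes $\nu^{-1}y\rho'+\rho^2=1-y^2$. Differentiating it at $0$ gives $\rho'(0)=0$.

Consider a sequence $y=y^{(\nu)}\ne0$ with $\operatorname{Im}y\ge-C\nu^{-2/3}|y|$ and $\nu^{2/3}|1-y^2|\to\infty$. We claim that eventually $H_\nu(\nu y)\ne0$, and that
$$\rho'(y)^2=\frac{y^2}{1-y^2}\,(1+o(1)). \tag{20}$$
By passing to subsequences we may assume $y\to y_*\in\mathbb C\cup\{\infty\}$.

If $y_*=\infty$, the formula for $\rho$ gives $\rho'\to i$, as required.

If $y_*$ is finite and different from $\pm1$, then by (H1) the functions $\rho$ are holomorphic and uniformly bounded near $y_*$. Each subsequential limit $\rho_*$ satisfies $\rho_*^2=1-y^2$. The functions $\rho'/y$, which are holomorphic also at $0$, then converge to $-1/\rho_*$. This gives (20).

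If $y_*=\pm1$, put $d=|y-y_*|$, so that $\nu d^{3/2}\to\infty$. By (H1), a disc about $y$ of radius comparable to $d$ contains no $y_j$. Take any $\tilde y$ in the concentric disc of half the radius, and use the variable $v=\nu(1-\tilde y^2)^{1/2}\log(\cdot/\tilde y)$. On compact sets Bessel's equation tends to $H_{vv}=H$, while the zero-free region exhausts the $v$-plane. By Hurwitz's theorem every normalised limit of $H_\nu$ has no zeros, so it is a multiple of $e^{\pm v}$. Thus $\rho(\tilde y)^2=(1-\tilde y^2)(1+o(1))$ uniformly in the smaller disc. Cauchy's estimate now gives (20).

Suppose now that (19) had zeros $z$ in the sector with $\nu^{2/3}|1-z^2|\to\infty$. On the segment from $s_1z/\nu$ to $s_2z/\nu$, (20) shows that $\rho'$ equals a nonzero constant times $1+o(1)$. So $\rho$ takes different values at the endpoints, and $H_\nu(s_jz)\ne0$. Then (19) does not vanish, which is a contradiction.

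*Step 3: the zeros near $\pm1$.* Put $\varepsilon=\nu^{-1/3}$ and $z=\pm e^{\varepsilon^2w}$. By Step 2, we need only consider $w$ in a fixed large disc. Let $\phi_j(w)$ be $H_\nu(s_jz)$, normalised so that $\phi_j\to\mathcal A_\pm(w+\alpha_j)$. Then $\phi_j''=T_j\phi_j$ with $T_j\to-2(w+\alpha_j)$.

The identity $sH_{\nu-1}=\nu H_\nu+sH_\nu'$ shows that $zH_{\nu-1}(s_jz)$ is proportional to $\phi_j+\varepsilon\phi_j'$. So the roots of $\Theta_N$ and $\Theta_{N-1}$ correspond respectively to the zeros of
$$W=\operatorname{Wr}(\phi_1,\phi_2),\qquad \tilde W=W+\varepsilon W'+\varepsilon^2\operatorname{Wr}(\phi_1',\phi_2'). \tag{21}$$
Both tend to the same function $W_\infty$, and we choose the disc so that $W_\infty$ has no zeros on its boundary. We take
$$\Omega=\{\eta/\nu<\arg z<\pi+\eta/\nu\},\qquad \tfrac14\le\eta\le\tfrac12 .$$
Near both points its boundary is the line $\operatorname{Im}w=\eta\varepsilon$.

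A nonreal zero of $W_\infty$ contributes equally to the two counts. Near a simple real zero we have $\tilde W(w)=W(w+\varepsilon)+O(\varepsilon^2)$, so the zeros of $W$ and $\tilde W$ differ in imaginary part by $O(\varepsilon^2)$. They lie strictly on the same side of $\partial\Omega$ unless $\eta$ belongs to an interval of length $O(\varepsilon)$. We choose $\eta$ outside these finitely many intervals.

It remains to treat multiple real zeros. We have
$$W_\infty'=2(\alpha_1-\alpha_2)\mathcal A_\pm(w+\alpha_1)\mathcal A_\pm(w+\alpha_2).$$
At a multiple zero one Airy factor vanishes, and $W_\infty=0$ then forces the other to vanish. By the location of the zeros in (H2), this happens for real $w$ only with the sign $+$ and at $w=0$.

There $\phi_1(0)=\phi_2(0)=0$ exactly, by the choice of $s_j$. Put $\beta=\phi_1'(0)\phi_2'(0)(T_2(0)-T_1(0))$, which has a nonzero limit. Taylor expansion gives
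$$W=\tfrac13\beta w^3+O(w^4),\qquad \operatorname{Wr}(\phi_1',\phi_2')=\beta w+O(w^2).$$
So the three zeros of $W$ are all at $w=0$, outside $\overline\Omega$. On the other hand, (21) gives
$$\tilde W(\varepsilon v)=\tfrac13\beta\varepsilon^3\big(v^3+3v^2+3v+O(\varepsilon)\big).$$
The three zeros of $\tilde W$ therefore have $v\to0$ and $v\to(-3\pm i\sqrt3)/2$. Exactly one of them has $\operatorname{Im}v>\eta$, and none lies on the boundary. $\square$

**Proof of Theorem 3.** Let $e_N$ be the largest value of $n_\Omega(\Theta_{N-1})-n_\Omega(\Theta_N)$, taken over all $V$ and all half-planes whose boundary avoids the roots of both polynomials. A distant half-plane shows that $e_N\ge0$. Replacing $V$ by $V(a\kappa)-b\kappa$ moves all roots by $z\mapsto az+b$. So the maximum is attained for any prescribed $\Omega$.

We show that $e_N\ge e_{N-2}+1$ for large $N$. Take $V_*$ and $\Omega$ from Lemma 2, and let $V_0$ attain $e_{N-2}$ for this $\Omega$. Put $V=V_*+V_0(\delta\kappa)$ and let $\delta\downarrow0$. For $l=N$ and $l=N-1$ we have $\Theta_l(z;V)\to\Theta_l(z;V_*)$.

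In the variable $y=z/\delta$, (18) shows that $\Theta_l(\delta y;V)$ is proportional to the Wronskian of
$$e^{V_0(\partial)}(\partial+\delta\mu_1)(\partial+\delta\mu_2)\mathcal E_l .$$
Since $\mu_1+\mu_2\ne0$, this space tends to $e^{V_0(\partial)}\operatorname{span}(1,y,y^3,\dots,y^{2l-3})$. The Wronskian of the limit is proportional to $\Theta_{l-2}(y;V_0)$. The case $V_0=0$ of this computation shows that $\Theta_l(\cdot;V_*)$ vanishes at $0$ to order exactly $d_{l-2}$.

The roots of $\Theta_l(\cdot;V)$ thus fall into two groups. One group tends to the nonzero roots of $\Theta_l(\cdot;V_*)$. The other, after division by $\delta$, tends to the roots of $\Theta_{l-2}(\cdot;V_0)$. Since $\Omega$ is invariant under dilation, the two counts add. Hence $e_N\ge e_{N-2}+1$, and by induction $e_N\ge N/2-C_0$.

Now take $\Omega=\{\operatorname{Re}z>0\}$ and a series $V$ attaining $e_N$. A small perturbation makes the roots of $\Theta_1,\dots,\Theta_N$ simple without changing the counts. In Corollary 2, choose $\beta_1=0$ and take $\beta_2$ larger than the real parts of all these roots. The number of Peregrine breathers is then
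$$d_N-n_\Omega(\Theta_N)+n_\Omega(\Theta_{N-1})=\frac{N(N+1)}2+e_N .\qquad\square$$

## 7. Conclusion

We have determined which rogue waves can lie between the solitons of a semi-rational solution of the VNLSE (1). They form a walk in the tree of rational NLSE solutions, and every finite walk occurs. The least number of solitons separating two given rogue waves is their distance in the tree. The solitons also allow rogue waves to be positioned independently, and they allow more Peregrine breathers than the rational pattern of the same order contains.

The description in Theorem 1 holds on exponentially large discs, and the walk may differ from one disc to another. We have not computed the constant $C_0$, and we have not determined the largest possible number of Peregrine breathers at order $N$.
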